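\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\newtheorem*{thmA}{Theorem \ref{thm:main1}}
\newtheorem*{thmB}{Theorem \ref{thm:main2}}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{nota}[equation]{Notation}

\newcommand{\mfr}{\mathfrak}
\newcommand{\msc}{\mathscr}
\newcommand{\mdl}{\mathtt{mdl}}
\newcommand{\GMT}{\mathtt{GMT}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
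\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\MT}{MT}

\begin{document}

\title{Integral models of reductive groups and the\\ Jordan--Zassenhaus theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $R$ be the ring of integers of a finite extension $K$ of $\QQ$ or of $\QQ_p$.
Consider a connected reductive $K$-group $G$, embedded in $\mathtt{GL}(V)$ by a faithful representation of finite dimension.
Every $R$-lattice $\Lambda \subset V$ gives an integral model $\mdl_G(\Lambda)$ of $G$, namely the Zariski closure of $G$ in the $R$-group scheme $\mathtt{GL}(\Lambda)$.
Write $N$ for the normaliser of $G$ in $\mathtt{GL}(V)$.
Conjugation by $u \in N(K)$ identifies $\mdl_G(\Lambda)$ with $\mdl_G(u\Lambda)$, which leads to the following question.

\begin{question}
How many $N(K)$-orbits of lattices can share one isomorphism class of models?
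\end{question}

There may be several, but the main theorem of Lopuha\"a-Zwakenberg \cite[Thm.~2.4]{lz} says that their number is finite.
The purpose of this paper is to give a short and elementary proof.

\begin{thmA}
For every group scheme $\msc{G}$ over $R$, the group $N(K)$ has finitely many orbits on the set of lattices $\Lambda \subset V$ with $\mdl_G(\Lambda) \cong \msc{G}$.
\end{thmA}

The proof in \cite{lz}, which is the only earlier one known to us, has three stages.
Split groups over $p$-adic fields are handled with highest weight theory and Chevalley lattices.
Bruhat--Tits buildings then allow one to descend to nonsplit groups.
Number fields are reached through Borel's finiteness theorem for ad\`ele groups \cite{borel}, and for this each of the local stages has to be supplemented by a uniqueness statement at almost all places.

We use none of these tools, and we treat all $G$ and $K$ together.
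Let $\mfr{g}$ be the Lie algebra of $G$. The theorem follows from two observations.
\begin{enumerate}
\item For a fixed lattice $L \subset \mfr{g}$, the $L$-stable lattices in $V$ lie in finitely many $N(K)$-orbits (Proposition \ref{prop:stable}).
This is a case of the classical Jordan--Zassenhaus theorem. We include its proof, which comes down to the pigeonhole principle.
\item The lattices with a given model are stable under lattices in $\mfr{g}$ belonging to a single $\Aut(G)$-orbit, and this orbit can be chosen to consist of finitely many $N(K)$-orbits (Lemma \ref{lem:lie} and Proposition \ref{prop:aut}).
The main point is that a $K$-automorphism which becomes inner over $\bar{K}$ is induced by an element of $N(K)$, because finding such an element is a linear problem.
\end{enumerate}
The only other input is the basic structure theory of reductive groups in characteristic zero.

We also give a shorter derivation of the application in \cite[Thm.~7.1]{lz}.
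For $g \geq 1$ and $n \geq 3$, let $\mathcal{A}_{g,n}$ parametrise principally polarised complex abelian $g$-folds with level $n$ structure, and write $\GMT(Y)$ for the integral generic Mumford--Tate group of a special subvariety $Y$.

\begin{thmB}
A group scheme $\msc{G}$ over $\ZZ$ is isomorphic to $\GMT(Y)$ for at most finitely many special subvarieties $Y \subset \mathcal{A}_{g,n}$.
\end{thmB}

Here we classify Mumford--Tate groups inside $\mathtt{GL}_{2g}$ instead of $\mathtt{GSp}_{2g}$, and restore the polarisation only at the end.
This also bypasses an intermediate statement in the arXiv version of \cite{lz} that does not hold as formulated (Remark \ref{rem:hecke}).

Several ideas are taken from \cite{lz}.
These are the passage from a model to its Lie algebra and to the subalgebra of $\End(V)$ that it generates, the separate treatment of the centre and the derived group, and the canonical lattice in the Lie algebra of a torus \cite[\S\S 2.2, 4.2, 4.4]{lz}.
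A precursor of Lemma \ref{lem:ss}, for a split maximal torus of the adjoint group, is \cite[Lem.~4.7]{lz}.
In Theorem \ref{thm:main2}, the use of the Hodge cocharacter to bound central weights and the appeal to the finiteness of principal polarisations come from \cite[\S 7]{lz}.
No result of \cite{lz} is used in our proofs.

Section \ref{s:background} fixes the notation and relates models to Lie algebras.
Section \ref{s:jz} establishes the first observation above.
Section \ref{s:aut} establishes the second and deduces Theorem \ref{thm:main1}.
Section \ref{s:shimura}, on which nothing else depends, contains the proof of Theorem \ref{thm:main2}.

\section{Models and their Lie algebras} \label{s:background}

This section contains our conventions and two simple lemmas.
Vector spaces and representations have finite dimension, and associative subalgebras contain $1$.
A \emph{lattice} in a $K$-vector space is a finitely generated $R$-submodule that spans it.
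If $\Lambda$ and $\Lambda'$ are lattices in the same space, then $m\Lambda \subset \Lambda'$ for some integer $m \geq 1$, and $\Lambda/m\Lambda$ is finite for every such integer.

\begin{nota}
Until the end of section \ref{s:aut} we keep $K$, $R$, $G \subset \mathtt{GL}(V)$ and $N$ as in the introduction, so that $N(K) = \{u \in \GL(V) : uGu^{-1} = G\}$. We write:
\begin{itemize}
\itemsep0em
\item $C$ for the identity component of the centre of $G$, and $G^{\der}$ for the derived group;
\item $\mfr{g}, \mfr{c}, \mfr{s} \subset \End(V)$ for the Lie algebras of $G$, $C$ and $G^{\der}$;
\item $\Aut(G)$ and $\Aut(\mfr{s})$ for the groups of automorphisms defined over $K$;
\item $\Ad(u)$ for the map $x \mapsto uxu^{-1}$;
\item $\mfr{g}_{\Lambda}$ for the lattice $\{x \in \mfr{g} : x\Lambda \subset \Lambda\}$ in $\mfr{g}$ attached to a lattice $\Lambda \subset V$.
\end{itemize}
\end{nota}

We need the following textbook facts, valid in characteristic zero \cite{humphreys1972,humphreys1975}.
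A connected algebraic subgroup of $\mathtt{GL}(V)$ is determined by its Lie algebra.
Representations of a connected group have the same invariant subspaces and the same homomorphisms as the associated representations of its Lie algebra.
Representations of $G$ are semisimple.
The group $C$ is a torus, $G^{\der}$ is semisimple, and $C \times G^{\der} \to G$ is an isogeny; hence $\mfr{g} = \mfr{c} \oplus \mfr{s}$, and the action of $\Aut(G)$ on $\mfr{g}$ preserves both summands.
Finally, the image of $G(\bar{K})$ in the automorphism group of the semisimple Lie algebra $\mfr{s}_{\bar{K}}$ has finite index \cite[16.5]{humphreys1972}.

\begin{thm} \label{thm:main1}
For every group scheme $\msc{G}$ over $R$, the group $N(K)$ has finitely many orbits on the set of lattices $\Lambda \subset V$ with $\mdl_G(\Lambda) \cong \msc{G}$.
\end{thm}

The proof is completed in section \ref{s:aut}. Group schemes enter it only through the next lemma.

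\begin{lem} \label{lem:lie}
If $\mdl_G(\Lambda) \cong \mdl_G(\Lambda')$, then $\mfr{g}_{\Lambda'} = \sigma\mfr{g}_{\Lambda}$ for some $\sigma \in \Aut(G)$.
\end{lem}

\begin{proof}
The ideal of $\mdl_G(\Lambda)$ consists of the functions on $\mathtt{GL}(\Lambda)$ that vanish on $G$.
Let $\varepsilon^2 = 0$ and $x \in \End(\Lambda)$.
As $R[\varepsilon]$ is a subring of $K[\varepsilon]$, the point $1+\varepsilon x$ lies in $\mdl_G(\Lambda)(R[\varepsilon])$ if and only if it lies in $G(K[\varepsilon])$, that is, if and only if $x \in \mfr{g}$.
So $\mfr{g}_{\Lambda}$ is the Lie algebra of $\mdl_G(\Lambda)$, and likewise for $\Lambda'$.
Take for $\sigma$ the generic fibre of an isomorphism $\mdl_G(\Lambda) \to \mdl_G(\Lambda')$.
\end{proof}

The second lemma is the easy case of the Noether--Deuring theorem.

\begin{lem} \label{lem:descent}
Let $\varrho_1,\varrho_2$ be representations on $V$ of a Lie algebra $\mfr{h}$ over $K$.
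If they are isomorphic over $\bar{K}$, then they are isomorphic over $K$.
\end{lem}

\begin{proof}
The equations $u\varrho_1(x) = \varrho_2(x)u$, for $x \in \mfr{h}$, define a linear subspace $W \subset \End(V)$, and their solution space over $\bar{K}$ is $W_{\bar{K}}$.
By assumption the determinant is a nonzero polynomial on $W_{\bar{K}}$.
Since $K$ is infinite, it is nonzero at some point of $W$.
\end{proof}

\section{Stable lattices in representations} \label{s:jz}

Our goal here is the first observation of the introduction.

\begin{prop} \label{prop:stable}
Let $L$ be a lattice in $\mfr{g}$. The lattices $\Lambda \subset V$ with $L\Lambda \subset \Lambda$ lie in finitely many $N(K)$-orbits.
\end{prop}

We deduce it from the following theorem.
Neither the theorem nor the method of proof is new (see \cite[\S 26]{reiner} for number fields).
We give the argument so that the proof of Theorem \ref{thm:main1} does not rest on any arithmetic finiteness theorem.

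\begin{thm}[Jordan--Zassenhaus] \label{thm:jz}
Let $A$ be a finite dimensional semisimple $K$-algebra, let $\msc{O} \subset A$ be an $R$-subalgebra that spans $A$, and let $W$ be a finitely generated left $A$-module.
Then $\Aut_A(W)$ has finitely many orbits on the set of $\msc{O}$-stable lattices in $W$.
\end{thm}

\begin{proof}
Restricting scalars to $\QQ$ or $\QQ_p$ changes neither the group nor the set, so let $R$ be $\ZZ$ or $\ZZ_p$.

\emph{Step 1: reduction to a division algebra.}
Write $A = \prod_i \Mat_{n_i}(D_i)$ with division algebras $D_i$, and $W = \bigoplus_i W_i^{n_i}$ with left $D_i$-vector spaces $W_i$.
Choose in each $D_i$ an order $\Delta_i$, i.e.\ a subring that is a lattice.
Put $\msc{O}' = \prod_i \Mat_{n_i}(\Delta_i)$, and take $m \geq 1$ with $m\msc{O}' \subset \msc{O}$.
If $\Lambda$ is $\msc{O}$-stable, then $\Lambda' = \msc{O}'\Lambda$ is an $\msc{O}'$-stable lattice with $m\Lambda' \subset \Lambda \subset \Lambda'$.
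The $\Aut_A(W)$-equivariant map $\Lambda \mapsto \Lambda'$ therefore has finite fibres, and we may replace $\msc{O}$ by $\msc{O}'$.
As $\msc{O}'$ contains the matrix units, its stable lattices are the $\bigoplus_i \Lambda_i^{n_i}$, with $\Lambda_i$ a $\Delta_i$-stable lattice in $W_i$.
Moreover $\Aut_A(W) = \prod_i \Aut_{D_i}(W_i)$.
So we may assume that $A = D$ is a division algebra, $\msc{O} = \Delta$ is an order, and $W = D^k$.

\emph{Step 2: there is a constant $c$ such that every $\Delta$-stable lattice $I \subset D$ contains an $x \neq 0$ with $[I:\Delta x] \leq c$.}
Let $\Nm(x)$ be the determinant of right multiplication by $x$ on $D$.
It is a homogeneous polynomial of degree $d = \dim D$ whose only zero in $D$ is $0$.
We are free to multiply $I$ by a nonzero scalar.

If $R = \ZZ_p$, arrange that $I \subset \Delta$ and $I \not\subset p\Delta$, and pick $x \in I \setminus p\Delta$.
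Then $[I:\Delta x] \leq [\Delta:\Delta x] = |\Nm(x)|_p^{-1}$.
This continuous function of $x$ is bounded on the compact set $\Delta \setminus p\Delta$.

If $R = \ZZ$, fix a basis of $\Delta$, and let $c$ be the sum of the absolute values of the coefficients of $\Nm$ in this basis.
Arrange that $I \subset \Delta$, and put $j = [\Delta:I]$.
More than $j$ elements of $\Delta$ have all their coordinates in $[0,j^{1/d}]$, so two of them are congruent modulo $I$.
Their difference $x \in I$ is nonzero and satisfies $[\Delta:\Delta x] = |\Nm(x)| \leq cj$. Hence $[I:\Delta x] \leq c$.

\emph{Step 3: conclusion.}
Every $\Delta$-stable lattice $\Lambda \subset D^k$ contains a $D$-basis $v_1,\ldots,v_k$ of $D^k$ with
\[
[\Lambda : \Delta v_1 \oplus \cdots \oplus \Delta v_k] \leq c^k.
\]
Indeed, choose $v_1,\ldots,v_{k-1}$ for $\Lambda \cap (D^{k-1} \times 0)$ by induction, apply Step 2 to the image $I$ of $\Lambda$ under the last projection, and let $v_k \in \Lambda$ lift the resulting $x$; the two indices multiply.
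The automorphism of $D^k$ that takes the $v_i$ to the standard basis takes $\Lambda$ to a lattice between $\Delta^k$ and $l^{-1}\Delta^k$, for some positive integer $l \leq c^k$.
There are finitely many of these.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
Let $A \subset \End(V)$ be the $K$-subalgebra generated by $\mfr{g}$.
The $A$-submodules of $V$ are the $G$-invariant subspaces, so $V$ is a faithful semisimple $A$-module and $A$ is semisimple.
The $R$-subalgebra $\msc{O}$ generated by $L$ spans $A$, and it stabilises the same lattices as $L$.
The group $\Aut_A(V)$ centralises $G$, so it lies in $N(K)$.
Now apply Theorem \ref{thm:jz}.
\end{proof}

\section{Automorphisms of reductive groups} \label{s:aut}

It remains to control the automorphism $\sigma$ of Lemma \ref{lem:lie}.
The image of $N(K)$ in $\Aut(G)$ can have infinite index, as happens for $G = \mathbb{G}_{\mathrm{m}}^2$, but the following is enough.

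\begin{prop} \label{prop:aut}
Every lattice in $\mfr{g}$ contains a lattice $L$ whose $\Aut(G)$-orbit is a finite union of $N(K)$-orbits.
\end{prop}

We consider the centre first and the semisimple part second.

\begin{lem} \label{lem:centre}
There is a lattice $L_{\mfr{c}} \subset \mfr{c}$ with $\sigma L_{\mfr{c}} = L_{\mfr{c}}$ for all $\sigma \in \Aut(G)$.
\end{lem}

\begin{proof}
Let $F/K$ be a finite extension splitting the torus $C$, with ring of integers $R_F$, and put
\[
L_{\mfr{c}} = \big\{x \in \mfr{c} : \mathrm{d}\chi(x) \in R_F \text{ for all } \chi \in \mathrm{X}^*(C)\big\}.
\]
A basis of the character group $\mathrm{X}^*(C)$ identifies $\mfr{c}_F$ with $F^r$ and $L_{\mfr{c}}$ with $\mfr{c} \cap R_F^r$, so $L_{\mfr{c}}$ is a lattice.
It is invariant because automorphisms of $G$ preserve $C$ and permute its characters.
\end{proof}

\begin{lem} \label{lem:ss}
The image of $N(K)$ in $\Aut(\mfr{s})$ has finite index.
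\end{lem}

\begin{proof}
The $\alpha \in \Aut(\mfr{s})$ that are induced by some $\gamma \in G(\bar{K})$ form a subgroup of finite index.
Extend such an $\alpha$ to a $K$-automorphism of $\mfr{g}$ by the identity on $\mfr{c}$.
Then $\alpha(x) = \gamma x \gamma^{-1}$ for all $x \in \mfr{g}$, so the representations $x \mapsto x$ and $x \mapsto \alpha(x)$ of $\mfr{g}$ on $V$ are isomorphic over $\bar{K}$.
By Lemma \ref{lem:descent} there is a $u \in \GL(V)$ with $\alpha(x) = uxu^{-1}$ for all $x \in \mfr{g}$.
The connected groups $uGu^{-1}$ and $G$ have the same Lie algebra, so $u \in N(K)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:aut}]
Choose any lattice $L_{\mfr{s}} \subset \mfr{s}$, and an $m \geq 1$ such that $L = m(L_{\mfr{c}} \oplus L_{\mfr{s}})$ lies in the given lattice.
By Lemma \ref{lem:ss} there are $\alpha_1,\ldots,\alpha_t \in \Aut(\mfr{s})$ such that every $\sigma \in \Aut(G)$ acts on $\mfr{s}$ as $\Ad(u) \circ \alpha_i$, for some $u \in N(K)$ and some $i$.
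Both $\sigma$ and $\Ad(u)$ preserve $L_{\mfr{c}}$ by Lemma \ref{lem:centre}. Hence
\[
\sigma L = \Ad(u)L_i, \qquad \text{where } L_i = m(L_{\mfr{c}} \oplus \alpha_i L_{\mfr{s}}). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
We may assume that $\msc{G} = \mdl_G(\Lambda_0)$ for some lattice $\Lambda_0$.
Take $L \subset \mfr{g}_{\Lambda_0}$ as in Proposition \ref{prop:aut}, and let $L_1,\ldots,L_t$ represent the $N(K)$-orbits in $\Aut(G) \cdot L$.
Suppose that $\mdl_G(\Lambda) \cong \msc{G}$. By Lemma \ref{lem:lie} there are $\sigma \in \Aut(G)$, $u \in N(K)$ and $i$ such that
\[
\mfr{g}_{\Lambda} = \sigma\mfr{g}_{\Lambda_0} \supset \sigma L = uL_iu^{-1}.
\]
Thus $u^{-1}\Lambda$ is stable under one of $L_1,\ldots,L_t$.
By Proposition \ref{prop:stable} this leaves finitely many possibilities for the $N(K)$-orbit of $\Lambda$.
\end{proof}

\begin{rem}
For a number field $K$, it is noted in \cite[Rem.~6.2]{lz} that one need only assume $\mdl_G(\Lambda)_{R_v} \cong \mdl_G(\Lambda_0)_{R_v}$ at every finite place $v$.
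Our argument gives this variant too, if one grants Borel's theorem that $H(K) \backslash H(\mathbb{A}_{K,\mathrm{f}})/U$ is finite for every linear algebraic $K$-group $H$ and compact open subgroup $U$ \cite[Thm.~5.1]{borel}.
The formation of $\mdl_G(\Lambda)$, $\mfr{g}_{\Lambda}$ and $L_{\mfr{c}}$ commutes with completion.
Lemma \ref{lem:lie} provides automorphisms $\sigma_v$ of $G_{K_v}$, and we take $\sigma_v = 1$ wherever $\Lambda$ and $\Lambda_0$ have the same completion.
Hence $\mfr{g}_{\Lambda} \supset m(L_{\mfr{c}} \oplus \alpha L_{\mfr{s}})$ for a finite ad\`elic point $\alpha$ of $H = \mathtt{Aut}(\mfr{s})$.
By Borel's theorem and Lemma \ref{lem:ss} the lattices $\alpha L_{\mfr{s}}$ lie in finitely many $N(K)$-orbits, and we finish as before.
\end{rem}

\section{Integral Mumford--Tate groups} \label{s:shimura}

We now turn to special subvarieties.
Fix $g \geq 1$ and $n \geq 3$, and take $K = \QQ$ and $V = \QQ^{2g}$.
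A \emph{complex structure} is a $J \in \End(V_{\RR})$ with $J^2 = -1$.
Its Hodge cocharacter $\mu_J$ acts on $V_{\CC}$ with weight $1$ on the $i$-eigenspace of $J$ and with weight $0$ on the other eigenspace.
The Mumford--Tate group $\MT(J)$ is the smallest $\QQ$-subgroup of $\mathtt{GL}(V)$ through which $\mu_J$ factors over $\CC$; it has $J$ as a real point.

We recall the standard description of special subvarieties (see \cite[\S 3]{moonenoort}).
Each connected component of $\mathcal{A}_{g,n}$ is a quotient of the space $\mathcal{H}_g^+$ of complex structures polarised by the standard symplectic form.
Let $y$ be the image of $J \in \mathcal{H}_g^+$ in one of these components.
The abelian variety underlying $y$ is $(V_{\RR},J)/\ZZ^{2g}$, and $M = \MT(J)$ is connected reductive.
The conjugacy class of $J$ under the identity component $M(\RR)^+$ lies in $\mathcal{H}_g^+$, and its image is the smallest special subvariety $Y(y)$ containing $y$.
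Every special subvariety has this form, and
\[
\GMT(Y(y)) \cong \mdl_M(\ZZ^{2g}).
\]
(Using cohomology instead of homology replaces the lattice by its dual and gives an isomorphic group scheme.)

\begin{thm} \label{thm:main2}
A group scheme $\msc{G}$ over $\ZZ$ is isomorphic to $\GMT(Y)$ for at most finitely many special subvarieties $Y \subset \mathcal{A}_{g,n}$.
\end{thm}

\subsection{The rational case}

We first bound the possibilities for $M$ and for the conjugacy class of $J$.
The morphism $r$ in the next proof is a reflex norm; compare its use to bound central characters in \cite[\S 2]{ullmoyafaev}.

\begin{prop} \label{prop:rat}
Let $G$ be a connected reductive group over $\QQ$.
The groups $\MT(J) \subset \mathtt{GL}(V)$ that are isomorphic to $G$ form finitely many $\GL(V)$-conjugacy classes.
\end{prop}

\begin{proof}
Let $C$ be the connected centre of $G$, and $e$ the degree of the isogeny $C \times G^{\der} \to G$.
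Let $F \subset \CC$ be a finite Galois extension of $\QQ$ that splits $C$, with group $\Pi$.
Let $S = \mathrm{Res}_{F/\QQ}\mathbb{G}_{\mathrm{m}}$, so that $\mathrm{X}_*(S) = \ZZ[\Pi]$ and $\mathrm{X}^*(S) = \ZZ^{\Pi}$.
These data are chosen independently of $J$.

Identify $G$ with $\MT(J)$ by some isomorphism.
Write $\mu_J^e = \nu\mu'$, with cocharacters $\nu$ of $C_{\CC}$ and $\mu'$ of $G^{\der}_{\CC}$.
Each nonzero weight space $V_{\chi} \subset V_{\CC}$ of $C$ is stable under $G$, and $G^{\der}$ acts on it with determinant $1$.
The determinant of $\mu_J(z)$ on $V_{\chi}$ is $z^b$ with $0 \leq b \leq \dim V_{\chi}$.
Hence $\langle \chi,\nu \rangle \dim V_{\chi} = eb$, and $0 \leq \langle \chi,\nu \rangle \leq e$.
As $\Pi$ permutes the weights of $C$ on $V$, each of them satisfies
\begin{equation} \label{eq:bound}
0 \leq \langle \chi,\pi\nu \rangle \leq e \qquad \text{for all } \pi \in \Pi.
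\end{equation}

Let $r\colon S \to C$ be the $\QQ$-morphism given on cocharacters by $\pi \mapsto \pi\nu$.
Over $\CC$, the $\QQ$-subgroup $r(S)G^{\der}$ contains the image of $\mu_J^e$, which is the image of $\mu_J$; so this subgroup is all of $\MT(J)$.
Thus $\MT(J)$ is the image of a $2g$-dimensional representation of the fixed group $S \times G^{\der}$, in which the weights of $S$ lie in $\{0,\ldots,e\}^{\Pi}$ by \eqref{eq:bound}.
By Weyl's dimension formula, a semisimple group over $\bar{\QQ}$ has finitely many representations of bounded dimension up to isomorphism.
So the representations in question fall into finitely many isomorphism classes over $\bar{\QQ}$, and by Lemma \ref{lem:descent} also over $\QQ$.
Isomorphic representations have conjugate images.
\end{proof}

The next lemma is a well-known rigidity property (compare \cite[\S 1.1]{deligne}).

\begin{lem} \label{lem:rigid}
For an algebraic subgroup $M \subset \mathtt{GL}(V)$, the complex structures in $M(\RR)$ form finitely many $M(\RR)^+$-conjugacy classes.
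\end{lem}

\begin{proof}
They form a real algebraic set, and such a set has finitely many connected components \cite{whitney}.
It therefore suffices to show that each class is open in this set.
Let $J, J' \in M(\RR)$ be complex structures and put $u = J'J^{-1}$. Then $JuJ^{-1} = -JJ' = u^{-1}$.
If $J'$ is close to $J$, then $x = \frac{1}{2}\log u$ lies in the Lie algebra of $M(\RR)$ and satisfies $JxJ^{-1} = -x$.
It follows that $\exp(x)J\exp(-x) = \exp(2x)J = J'$.
\end{proof}

\subsection{The integral case}

To restore the polarisation we use a theorem of Narasimhan and Nori: an abelian variety has finitely many principal polarisations up to its automorphisms (\cite{nn}; see also \cite[Thm.~18.1]{milne}).
A given complex torus therefore underlies only finitely many points of $\mathcal{A}_{g,n}$.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
We may assume that $\msc{G}_{\QQ}$ is connected reductive.
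Consider the triples $(M,\Lambda,X)$ in which $M = \MT(J)$ for some complex structure $J$, the set $X$ is the $M(\RR)^+$-conjugacy class of $J$, and $\Lambda \subset V$ is a lattice with $\mdl_M(\Lambda) \cong \msc{G}$.
The group $\GL(V)$ acts on these triples with finitely many orbits.
Indeed, there are finitely many $M$ up to conjugacy by Proposition \ref{prop:rat}.
For each $M$ there are finitely many $\Lambda$ up to the normaliser of $M$ by Theorem \ref{thm:main1}, and finitely many $X$ by Lemma \ref{lem:rigid}.
Choose representatives $(M_i,\Lambda_i,X_i)$ and elements $J_i \in X_i$ with $\MT(J_i) = M_i$, and let $B_i$ be the complex torus $(V_{\RR},J_i)/\Lambda_i$.

A special subvariety $Y$ with $\GMT(Y) \cong \msc{G}$ is the image of $X$, in a component of $\mathcal{A}_{g,n}$, for one of our triples $(M,\ZZ^{2g},X)$ with $X \subset \mathcal{H}_g^+$.
Write this triple as $a \cdot (M_i,\Lambda_i,X_i)$ with $a \in \GL(V)$.
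Then $aJ_ia^{-1}$ lies in $X$ and has Mumford--Tate group $M$, so its image $y$ satisfies $Y = Y(y)$.
The map $a$ identifies $B_i$ with the complex torus underlying $y$.
This leaves finitely many possibilities for $y$, and hence for $Y$.
\end{proof}

\begin{rem} \label{rem:hecke}
Proposition 7.2 of the arXiv version of \cite{lz} asserts that the special subvarieties with a given rational Mumford--Tate group form finitely many Hecke orbits.
The following example shows that this is too strong; the underlying phenomenon is studied by Orr \cite[\S 3]{orr}.
Let $E = \CC/\ZZ[\sqrt{-2}]$, and for a prime $p \equiv 7 \pmod 8$ let $E_p = \CC/(\ZZ + pi\ZZ)$.
The surfaces $E_p \times E$, with their product polarisations, give special points of $\mathcal{A}_{2,n}$.
They are isogenous, so their rational Mumford--Tate groups are isomorphic.
If the points for two such primes $p \neq q$ were in one Hecke orbit, there would be an isogeny $E_p \times E \to E_q \times E$ respecting the polarisations up to a scalar.
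It would have the form $f_1 \times f_2$ with $\deg f_1 = \deg f_2$.
But $\deg f_1$ is $p/q$ times a norm from $\QQ(i)$, while $\deg f_2$ is a norm from $\QQ(\sqrt{-2})$.
As $p$ is inert in both fields, the first has odd $p$-adic valuation and the second has even $p$-adic valuation.
\end{rem}

\end{document}
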